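\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Cycles are not the extreme case for rainbow matchings with prescribed sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of positive integers is $n$-coercive if matchings of these sizes in a bipartite graph always have a rainbow matching of size $n$. Aharoni and Briggs conjectured that whenever a sequence is not $n$-coercive, this is witnessed in a disjoint union of cycles. We disprove the conjecture, and show that it fails even asymptotically, and even if cycles are replaced by graphs of any bounded degree. The least sum of an $n$-coercive sequence is $n^2$, whereas in bipartite graphs of maximum degree at most $\Delta$ it is $n^2-\Theta(n^2/\Delta)$, for $2\le\Delta\le n^{1/7}$. We also give an explicit counterexample with $n=6$.
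\end{abstract}

\maketitle

\section{Introduction}

Let $M_1,\ldots,M_k$ be matchings in a graph. They may share edges, and we refer to them as {\em colors}. A matching is {\em rainbow} if its edges can be assigned distinct colors, each edge belonging to the color assigned to it. It is {\em full} if it uses all $k$ colors.

A sequence $(a_1,\ldots,a_k)$ of positive integers is {\em $n$-coercive} if any matchings of sizes $a_1,\ldots,a_k$ in a bipartite graph have a rainbow matching of size $n$. Matchings of these sizes with no such rainbow matching form a {\em witness} for the sequence. For instance, $(1,3,\ldots,2n-1)$ is $n$-coercive, by a greedy choice. The basic non-trivial example is due to Drisko \cite{drisko}, in the form given to it in \cite{ab}:

\begin{theorem}\label{drisko}
The sequence consisting of $2n-1$ terms equal to $n$ is $n$-coercive.
\end{theorem}

In \cite{abkz} this was strengthened, by lowering the first $n-1$ terms to $1,2,\ldots,n-1$. The central open problem, a generalization of the Ryser-Brualdi-Stein conjecture on Latin squares, is the conjecture of Aharoni and Berger \cite{ab} that $n$ terms equal to $n+1$ form an $n$-coercive sequence. Pokrovskiy \cite{pok} proved this with $n+o(n)$ in place of $n+1$ (see \cite{cps} for a short proof). In the other direction, Bar\'at and Wanless \cite{bw} found $n$ matchings of total size $n^2+\lfloor n/2\rfloor-1$ with no full rainbow matching.

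The standard witnesses lie in cycles. Thus, Theorem \ref{drisko} is sharp because of the two perfect matchings of $C_{2n}$, each taken $n-1$ times. Aharoni and Briggs \cite[Conjecture 2.8(3)]{choice} proposed that cycles always suffice:

\begin{conjecture}\label{cycles}
Every sequence that is not $n$-coercive has a witness contained in a disjoint union of cycles.
\end{conjecture}

As they point out, the Aharoni-Berger conjecture is easy in cycles, so it would follow from Conjecture \ref{cycles}. We show that Conjecture \ref{cycles} is false, and that no bound on the degrees can repair it.

Call a sequence {\em $(n,\Delta)$-coercive} if it has no witness in a bipartite graph of maximum degree at most $\Delta$. Conjecture \ref{cycles} asserts that $(n,2)$-coercive sequences are $n$-coercive. We separate these notions by the sum of the terms. Without a restriction on the degrees, the greedy sequence has the least sum:

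\begin{theorem}\label{square}
The sum of an $n$-coercive sequence is at least $n^2$.
\end{theorem}

This is part (4) of the same conjecture in \cite{choice}. Its proof takes a few lines and may well be known. Our main result is that bounding the degrees lowers the least sum by a quadratic amount, whose order we determine.

\begin{theorem}\label{main}
Let $n$ be sufficiently large, and let $2\le\Delta\le n^{1/7}$.
\begin{enumerate}[(i)]
\item Every $(n,\Delta)$-coercive sequence has sum at least $(1-2/\Delta)n^2$.
\item There is an $(n,\Delta)$-coercive sequence of length $n$ whose sum is at most $(1-10^{-5}/\Delta)n^2$.
\end{enumerate}
\end{theorem}

Applying Theorem \ref{square} to the sequence in (ii), for every possible size of the rainbow matching, yields:

\begin{corollary}\label{gap}
Let $n$ and $\Delta$ be as above. There are $n$ sizes such that matchings of these sizes have a full rainbow matching in every bipartite graph of maximum degree at most $\Delta$, while in some bipartite graph they have no rainbow matching larger than $(1-\frac{10^{-5}}{2\Delta})n$.
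\end{corollary}

For $\Delta=2$ this says that Conjecture \ref{cycles} fails by a constant fraction of the colors. For $\Delta=\lfloor n^{1/7}\rfloor$ it gives sequences that have witnesses, all of them of polynomially large degree.

The constants in Theorem \ref{main} are not optimized, and they force $n$ to be very large. But the conjecture also fails for small $n$, for a different reason:

\begin{theorem}\label{small}
Let $h\ge2$ and $n=3h$. The sequence consisting of $2n-5$ terms equal to $n-2$ and $2h$ terms equal to $n+1$ is $(n,2)$-coercive, but not $(n,3)$-coercive.
\end{theorem}

In particular, $(4,4,4,4,4,4,4,7,7,7,7)$ is a counterexample with $n=6$. These results do not decide the Aharoni-Berger conjecture, nor parts (1) and (2) of \cite[Conjecture 2.8]{choice}, which concern the length of minimal coercive sequences.

Section \ref{anti} contains the lower bounds. Theorem \ref{main}(ii) is proved fractionally in Section \ref{weights}, and the fractional solution is rounded in Section \ref{rounding}. Theorem \ref{small} is proved in Section \ref{explicit}.

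\section{Matchings along antidiagonals}\label{anti}

Consider the complete bipartite graph with sides $\{u_1,u_2,\ldots\}$ and $\{v_1,v_2,\ldots\}$. For $a\ge1$ let
$$A(a)=\{u_iv_j \mid i+j=a+1\}.$$
This is a matching of size $a$.

\begin{lemma}\label{antidiagonal}
If a matching of size $k$ consists of one edge from each of $A(a_1),\ldots,A(a_k)$, then $a_1+\ldots+a_k\ge k^2$.
\end{lemma}

\begin{proof}
The indices of the $2k$ endpoints add up to $\sum_c(a_c+1)$. On each side they are distinct, so they add up to at least $2(1+\ldots+k)=k^2+k$.
\end{proof}

Theorem \ref{square} follows by taking the colors to be $A(a_c)$. The degrees in this witness may be as large as the number of distinct sizes. To reduce them, we round the sizes.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $(a_c)$ be $(n,\Delta)$-coercive, and let $q=\lceil 2n/\Delta\rceil$. If $a_c\ge2n$, let $M_c$ be a matching of size $a_c$ on vertices used by no other color. Otherwise, let $a'_c$ be the least multiple of $q$ that is at least $a_c$, and let $M_c$ consist of $a_c$ edges of $A(a'_c)$. Since $a'_c\in\{q,2q,\ldots,\Delta q\}$, the union of the colors has maximum degree at most $\Delta$. So there is a rainbow matching of size $n$.

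Suppose that it uses $k$ colors of the first kind. Apply Lemma \ref{antidiagonal} to its other $n-k$ edges. Since $a'_c-a_c<2n/\Delta$, we get
$$\sum_c a_c\ge 2nk+(n-k)^2-2n^2/\Delta\ge(1-2/\Delta)n^2.\qedhere$$
\end{proof}

\section{Vertex weights in graphs of bounded degree}\label{weights}

In this section and the next, $n$ is sufficiently large, $2\le\Delta\le n^{1/7}$, and $G$ is a bipartite graph of maximum degree at most $\Delta$. All asymptotic estimates are uniform in $\Delta$. We write
$$m=\lfloor n/2\rfloor,\qquad \gamma=\frac1{4096\Delta},\qquad r=\lfloor\gamma n/60\rfloor .$$

Let $y$ be a non-negative function on $V(G)$. List the vertices so that their weights are $y_1\ge y_2\ge\ldots$, adding isolated vertices of weight $0$ as needed. Put
$$z_i=y_{2i-1}+y_{2i},\qquad P(a)=\frac{z_1+\ldots+z_a}{a},\qquad Z=\sum_{i\le m}(z_i-z_m).$$
The weight of an edge $e=uv$ is $y(e)=y(u)+y(v)$. For a non-empty matching $N$, let $y(N)$ be the sum and $w(N)$ the minimum of the weights of its edges. We use two bounds that hold in any graph:
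\begin{align}
w(N)\le y(N)/a\le P(a)&\qquad\text{if } |N|=a,\label{average}\\
w(N)\le z_k&\qquad\text{if } |N|=2k-1.\label{greedy}
\end{align}
The first holds because $N$ covers $2a$ distinct vertices. The second holds because some edge of $N$ avoids the first $2k-2$ vertices.

For \eqref{average} to be nearly tight, most edges of $N$ must have weight close to $P(a)$. If this happens for many sizes $a$, then $G$ must have many distinct edges at its heavy vertices. The next lemma makes this quantitative.

\begin{lemma}\label{gain}
If $N_{m+1},\ldots,N_{2m}$ are matchings in $G$ with $|N_a|=a$, then
$$\sum_{a=m+1}^{2m}w(N_a)\le\sum_{a=m+1}^{2m}P(a)-\gamma Z.$$
\end{lemma}

\begin{proof}
Let $g_a=P(a)-w(N_a)$ and $\Gamma=\sum_a g_a$. By \eqref{average}, $g_a\ge0$. We have to show that $\Gamma\ge\gamma Z$, so we may assume that $Z>0$. Let $\sigma=Z/(4m^2)$.

If $m<a\le2m$ and $b\ge a$, then
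\begin{equation}\label{drop}
P(a)-z_b=\frac1a\sum_{i\le a}(z_i-z_b)\ge\frac{Z}{2m}.
\end{equation}
Hence, for $m<a<2m$,
\begin{equation}\label{separated}
P(a)-P(a+1)=\frac{P(a)-z_{a+1}}{a+1}\ge\sigma .
\end{equation}
Let $E_0$ be the set of edges of $G$ meeting the first $4m$ vertices. Then $|E_0|\le4m\Delta$.

\medskip
{\bf Case I:} At least $m/2$ of the matchings $N_a$ are not contained in $E_0$.

Each of them has an edge of weight at most $z_{2m+1}$, so it satisfies $g_a\ge Z/(2m)$ by \eqref{drop}. Thus $\Gamma\ge Z/4$.

\medskip
{\bf Case II:} At least $m/2$ of the matchings $N_a$ are contained in $E_0$.

There are then at least $m^2/2$ pairs $(a,e)$ with $e\in N_a\cap E_0$. Let $t=m/(64\Delta)$, and note that $t\ge1$. Call such a pair {\em close} if $|y(e)-P(a)|<t\sigma$. By \eqref{separated}, an edge belongs to at most $2t+1\le3t$ close pairs. So there are at most $12m\Delta t=3m^2/16$ close pairs, and at least $m^2/4$ pairs are not close.

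On the other hand, for every $a$ we have by \eqref{average}
$$\sum_{e\in N_a}|y(e)-P(a)|\le\sum_{e\in N_a}\big(y(e)-w(N_a)\big)+ag_a\le2ag_a\le4mg_a .$$
Summing over $a$ gives
$$4m\Gamma\ge\frac{m^2}4\,t\sigma=\frac{mZ}{1024\Delta},$$
that is, $\Gamma\ge\gamma Z$.
\end{proof}

We next define a sequence of sizes that spends the gain $\gamma Z$. For $k\ge1$ let
$$\lambda(k)=\sum_{\substack{m<a\le2m\\ a\ge k}}\frac1a,\qquad R(k)=\sum_{i\le k}\big(1-\lambda(i)\big),$$
and let $R(0)=0$. Then $\lambda(k)<\ln2<0.7$, and
\begin{equation}\label{lambda}
\sum_{a=m+1}^{2m}P(a)=\sum_{k\le n}\lambda(k)z_k .
\end{equation}
Also $\sum_{k\le n}\lambda(k)=m$, so $R$ increases from $0$ to $R(n)=n-m$. For $1\le j\le n-m$ let $k_j$ be the least $k$ with $R(k)\ge j$. For $k\le n$, exactly $\lfloor R(k)\rfloor$ indices $j$ satisfy $k_j\le k$.

In particular, at least $0.3\cdot m/4-1\ge\gamma m$ indices $j$ satisfy $3m/4<k_j\le m$. Fix a set $J$ of $\lfloor\gamma m\rfloor$ of them. Let $(b_1,\ldots,b_n)$ consist of the following terms:
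\begin{itemize}
\item the numbers $m+1,m+2,\ldots,2m$;
\item the number $2k_j-1$, for every $j\notin J$;
\item the number $m$, for every $j\in J$.
\end{itemize}
This sequence depends only on $n$ and $\Delta$.

\begin{assertion}\label{sum}
$\sum_c b_c\le n^2-\gamma n^2/10$.
\end{assertion}

\begin{proof}
We have
$$\sum_jk_j=\sum_{k=0}^{n-1}\big(R(n)-\lfloor R(k)\rfloor\big)\le n+\sum_{k\le n}k\big(1-\lambda(k)\big),$$
and $2\sum_{k\le n}k\lambda(k)=\sum_{a=m+1}^{2m}(a+1)$. Together these give
$$\sum_{a=m+1}^{2m}a+\sum_{j=1}^{n-m}(2k_j-1)\le n^2+2n .$$
Replacing $2k_j-1$ by $m$, for $j\in J$, saves more than $m/2-1$. The total saving is therefore at least $(1-o(1))\gamma n^2/8$, and $2n=o(\gamma n^2)$.
\end{proof}

\begin{assertion}\label{dual}
If $N_1,\ldots,N_n$ are matchings in $G$ with $|N_c|=b_c$, then
$$\sum_c w(N_c)\le z_1+\ldots+z_n .$$
\end{assertion}

\begin{proof}
By Lemma \ref{gain} and \eqref{lambda}, the terms of the first kind contribute at most $\sum_k\lambda(k)z_k-\gamma Z$. By \eqref{greedy}, the term with index $j\notin J$ contributes at most $z_{k_j}$. By \eqref{average}, the term with index $j\in J$ contributes at most
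$$P(m)=z_m+Z/m\le z_{k_j}+Z/m .$$
Since $|J|\le\gamma m$, the total is at most $\sum_k\lambda(k)z_k+\sum_jz_{k_j}$.

Put $d_k=z_k-z_{k+1}$ for $k<n$, and $d_n=z_n$. These numbers are non-negative, so
$$\sum_jz_{k_j}=\sum_{k\le n}\lfloor R(k)\rfloor d_k\le\sum_{k\le n}R(k)d_k=\sum_{k\le n}\big(1-\lambda(k)\big)z_k .$$
The assertion follows.
\end{proof}

The sequence for Theorem \ref{main}(ii) is
$$a_c=b_c+3r\qquad(1\le c\le n).$$
By Assertion \ref{sum}, its sum is at most $n^2-\gamma n^2/20\le(1-10^{-5}/\Delta)n^2$. Note also that $a_c\le3n$. The additional $3r$ edges give a fractional rainbow matching that is spread out, and that leaves some room at every vertex.

\begin{lemma}\label{fractional}
Let $M_1,\ldots,M_n$ be matchings in $G$ with $|M_c|=a_c$. There are functions $x_c:E(G)\to[0,1/r]$, where $x_c$ is supported on $M_c$, such that
$$\sum_e x_c(e)=1\ \text{ for every } c,\qquad
\sum_c\sum_{e\ni v}x_c(e)\le\frac n{n+r}\ \text{ for every } v .$$
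\end{lemma}

\begin{proof}
A {\em selection} is a choice of an $r$-element set $S_c\subseteq M_c$ for every $c$. Its {\em load} at a vertex $v$ is $1/r$ times the number of sets $S_c$ covering $v$.

Given $y\ge0$, let $S_c$ consist of $r$ lightest edges of $M_c$. Let $G'$ be obtained from $G$ by deleting the first $2r$ vertices. Then $M_c\setminus S_c$ contains a matching $N_c$ of size $b_c$ lying in $G'$, and $y(S_c)/r\le w(N_c)$. Applying Assertion \ref{dual} in $G'$, and using the monotonicity of $(z_i)$, we get
$$\frac1r\sum_cy(S_c)\le z_{r+1}+\ldots+z_{r+n}\le\frac n{n+r}(z_1+\ldots+z_{n+r})\le\frac n{n+r}\sum_vy(v).$$
The left hand side is the $y$-weighted sum of the loads.

Since there is such a selection for every $y$, the minimax theorem provides a random selection whose expected load at every vertex is at most $n/(n+r)$. Take $x_c(e)=\Pr(e\in S_c)/r$.
\end{proof}

\section{Rounding}\label{rounding}

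We turn the functions $x_c$ into a multigraph, and halve its degrees repeatedly until a matching remains. Halving along alternating paths and cycles is classical (see \cite{gabow}). Cutting these into short pieces and choosing at random in each piece is a device used in \cite{cvz} and \cite{cchmp}. We prove the version that we need. For a function $f$ on the edges of a multigraph $H$, we write $f(H)$ for the sum of its values.

\begin{lemma}\label{halving}
Let $0<p\le1/4$ and $T\ge n$, and let $d$ be a positive integer. Let $H$ be a bipartite multigraph with at most $T$ edges and maximum degree at most $2d$. Suppose that $f_1,\ldots,f_n:E(H)\to[0,\kappa]$ satisfy $f_c(H)\ge1$, where
\begin{equation}\label{kappa}
\kappa\le\frac{p^3}{4\ln^2(4T)}.
\end{equation}
Then $H$ has a subgraph $H'$ of maximum degree at most $d$ such that $f_c(H')\ge\frac12(1-3p)f_c(H)$ for every $c$.
\end{lemma}

\begin{proof}
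At every vertex split the incident edges into pairs, leaving at most one edge unpaired. The pairs formed on each side of $H$ constitute a matching on the set $E(H)$. Hence all the pairs together arrange $E(H)$ in paths and even cycles (possibly of length $2$).

Delete each element of $E(H)$ independently with probability $p$, and let $\ell=\lceil\ln(4T)/p\rceil$. The probability that some $\ell$ consecutive elements of a path or a cycle all survive is at most $T(1-p)^\ell\le1/4$. By Chernoff's bound, the probability that the deleted elements have $f_c$-weight larger than $2pf_c(H)$ is at most $e^{-p/(3\kappa)}\le1/(4T)$. So we can fix a deletion in which none of these events occurs. The surviving elements then form paths and even cycles with fewer than $\ell$ elements each.

From each of these keep one of its two alternating classes, chosen uniformly and independently. Let $H'$ consist of the kept edges. It contains at most one edge from each pair, so its maximum degree is at most $d$.

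The expectation of $f_c(H')$ is at least $\frac12(1-2p)f_c(H)$. Moreover, $f_c(H')$ is a sum of independent variables, and the squares of the lengths of their ranges add up to at most $\ell\kappa f_c(H)$. By Hoeffding's inequality, the probability that it falls more than $\frac p2f_c(H)$ below its expectation is at most
$$\exp\Big(-\frac{p^2f_c(H)}{2\ell\kappa}\Big)\le\frac1{4T}.$$
Here we used \eqref{kappa} and $\ell\le2\ln(4T)/p$. So some choice works for all $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $M_1,\ldots,M_n$ be matchings of sizes $a_1,\ldots,a_n$ in $G$. We may assume that $G$ is their union, so it has at most $3n^2$ edges. Let $x_c$ be as in Lemma \ref{fractional}, and let $x=\sum_cx_c$. Put $\eta=r/n$, so that $\eta\le1$ and $\eta=\Theta(1/\Delta)$. Choose $D=2^q$ with $8\Delta/\eta\le D<16\Delta/\eta$.

Form a multigraph $H$ by taking
$$\mu(e)=\lceil(1+\eta/2)D\,x(e)\rceil$$
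copies of every edge $e$. The degrees in $H$ are at most
$$\frac{1+\eta/2}{1+\eta}D+\Delta\le(1-\eta/4)D+\eta D/8\le D .$$
On each copy of $e$ let $f_c$ take the value $(1+\eta/2)D\,x_c(e)/\mu(e)$. Then:
\begin{enumerate}[(a)]
\item $f_c$ is supported on copies of edges of $M_c$, and $f_c(H)=(1+\eta/2)D$;
\item $\sum_cf_c\le1$ on every edge of $H$;
\item all values of $f_c$ are at most $\kappa:=2D/r$.
\end{enumerate}

Let $p=\eta/(12q)$ and $T=n^3$. Since $D=O(\Delta^2)$, the multigraph $H$ has at most $T$ edges. We have $\kappa=O(\Delta^3/n)$, while the right hand side of \eqref{kappa} is $\Omega(\Delta^{-3}\ln^{-5}n)$. As $\Delta^6\le n^{6/7}$, condition \eqref{kappa} holds.

Apply Lemma \ref{halving} $q$ times. After $i\le q$ applications the maximum degree is at most $2^{q-i}$, and the remaining $f_c$-weight is at least
$$(1+\eta/2)(1-3p)^i\,2^{q-i}\ge(1+\eta/2)(1-\eta/4)\,2^{q-i}\ge1 .$$
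So the lemma is applicable at each step, and we end with a matching $F$ satisfying $f_c(F)\ge1$ for all $c$.

View $F$ as a matching in $G$. For every set $I$ of colors, (a) and (b) give
$$\Big|F\cap\bigcup_{c\in I}M_c\Big|\ge\sum_{c\in I}f_c(F)\ge|I| .$$
By Hall's theorem the sets $F\cap M_c$ have distinct representatives, and these form a full rainbow matching.
\end{proof}

\section{A small counterexample}\label{explicit}

In this section we prove Theorem \ref{small}. Recall that $n=3h$, with $h\ge2$. We call the $2n-5$ colors of size $n-2$ {\em small}, and the $2h$ colors of size $n+1$ {\em large}. Given a matching $F$, an {\em augmenting path} is a path whose edges are alternately outside $F$ and in $F$, and whose ends are not covered by $F$.

\begin{example}\label{twist}
Take three disjoint paths
$$u_1v_1u_2v_2\ldots u_hv_h,\qquad u'_1v'_1u'_2v'_2\ldots u'_hv'_h,\qquad u''_1v''_1u''_2v''_2\ldots u''_{h+1}v''_{h+1}.$$
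Let $Y$ be the perfect matching of their union, and let $F$ consist of their other edges. Let $Y'$ be obtained from $Y$ by replacing $u_iv_i,\,u'_iv'_i$ with $u_iv'_i,\,u'_iv_i$, for every $i\le h$. Then $|F|=n-2$ and $|Y|=|Y'|=n+1$. Let all small colors be $F$, let $2h-1$ large colors be $Y$, and let the last large color be $Y'$. The union is a bipartite graph of maximum degree $3$.
\end{example}

\begin{assertion}
Example \ref{twist} has no rainbow matching of size $n$.
\end{assertion}

\begin{proof}
The union has two components: $C$, on the $4h$ vertices of the first two paths, and the third path $C''$, on $2h+2$ vertices. Let $K$ be a rainbow matching of size $3h$. Then $K$ is perfect on at least one of them.

Suppose that $K$ is perfect on $C$. Considering $i=1,2,\ldots,h$ in turn, we see that it matches $\{u_i,u'_i\}$ to $\{v_i,v'_i\}$. It cannot use both $u_iv'_i$ and $u'_iv_i$, since these lie only in one color. So it uses the $2h$ edges of $Y$ in $C$. But these lie only in $2h-1$ colors, a contradiction.

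Hence $K$ has $h+1$ edges in $C''$, none of them in $F$, and $2h-1$ edges in $C$. As $F$ has $2h-2$ edges in $C$, the union of $K$ and $F$ contains an augmenting path for $F$ in $C$. This path joins $\{u_1,u'_1\}$ to $\{v_h,v'_h\}$, so it has $h$ edges outside $F$. Altogether $K$ needs $2h+1$ large colors, again a contradiction.
\end{proof}

It remains to show that the sequence is $(n,2)$-coercive. Suppose that it has a witness in a bipartite graph $G$ of maximum degree at most $2$. By Theorem \ref{drisko}, the small colors have a rainbow matching $F$ of size $n-2$. As in \cite{akz}, we compare the number of augmenting paths supplied by the unused colors with the number of edges of $F$.

Each large color $M$ has three more edges than $F$, so it can choose three vertex-disjoint augmenting paths in $M\cup F$. For a chosen path $Q$, let $N(Q)$ be the set of colors that chose it, let $\ell(Q)=|E(Q)\cap F|$, and let
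$$s(Q)=|N(Q)|-\ell(Q).$$
Call $Q$ {\em good} if $s(Q)\ge1$. Let $g$ be the number of good paths, and let $S$ be the sum of $s(Q)$ over them.

Since the degrees are at most $2$, an augmenting path is determined by any one of its edges. Hence distinct augmenting paths share no edge, and can meet only at their ends. In particular $\sum_Q\ell(Q)\le3h-2$. Since $\sum_Q|N(Q)|=6h$, this gives
\begin{equation}\label{surplus}
S\ge3h+2 .
\end{equation}
It also follows that each path meets at most two others. No three paths meet pairwise, since they would form an odd cycle. Finally, if $Q\ne Q'$ meet, then $N(Q)\cap N(Q')=\emptyset$.

\begin{assertion}\label{pair}
If $Q,Q'$ are disjoint good paths, then
$$s(Q)+s(Q')\le|N(Q)\cap N(Q')|+1\le2|N(Q)\cap N(Q')| .$$
\end{assertion}

\begin{proof}
If the first inequality fails, then $|N(Q)\cup N(Q')|\ge\ell(Q)+\ell(Q')+2$. Since both paths are good, Hall's theorem then assigns distinct large colors to their edges outside $F$. Augmenting $F$ along both paths yields a rainbow matching of size $n$, contrary to assumption.

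The second inequality follows from the first, because $s(Q)+s(Q')\ge2$ forces the intersection to be non-empty.
\end{proof}

We now show that $S<3h+2$, contradicting \eqref{surplus}. Note that any two good paths satisfy $s(Q)+s(Q')\le2h+1$, whether they meet or not. This settles the case $g\le2$.

\medskip
{\bf Case I:} $g=3$.

Let the good paths be $Q_1,Q_2,Q_3$. If they are pairwise disjoint, then $2S\le3(2h+1)$, and hence $S\le3h+1$. Otherwise we may assume that $Q_1$ meets $Q_2$ and is disjoint from $Q_3$. By Assertion \ref{pair},
$$S\le|N(Q_1)|+1+|N(Q_2)|\le2h+1 .$$

{\bf Case II:} $4\le g\le6$.

Any four good paths can be split into two pairs of disjoint paths. Indeed, their intersection graph is triangle-free and has maximum degree at most $2$, so it is a subgraph of $C_4$. Six good paths can be split into three such pairs, by first removing one pair of disjoint paths. A color chose only three paths, so it belongs to $N(Q)\cap N(Q')$ for at most one of the pairs.

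By Assertion \ref{pair}, it follows that $S\le2h+g/2\le3h+1$ if $g=4$ or $g=6$. If $g=5$, omit a path with the least value of $s$, to get $S\le\frac54(2h+2)<3h+2$.

\medskip
{\bf Case III:} $g\ge7$.

Every good path is disjoint from at least four other good paths. Sum Assertion \ref{pair} over all pairs of disjoint good paths. Each of the $2h$ large colors belongs to $N(Q)\cap N(Q')$ for at most three pairs, so $4S\le2\cdot3\cdot2h$. Thus $S\le3h$.

\medskip
This completes the proof of Theorem \ref{small}. \hfill$\square$

\end{document}
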